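# Bismut–Cheeger eta forms without the kernel bundle condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the variation, embedding and functoriality formulas for equivariant Bismut–Cheeger eta forms with no assumption on the kernels of the Dirac operators. For every smooth family, the eta form exists almost everywhere and differs from the eta form of a finite rank superconnection by an integrable form. It is itself integrable for real analytic families and outside a set of infinite codimension. We show that it is not always a current.

## 1. Introduction

The Bismut–Cheeger eta form [BC] extends the Atiyah–Patodi–Singer eta invariant to families of Dirac operators. Its defining integral converges when the kernels form a vector bundle. Under this condition, Liu [L, Theorems 1.4–1.6] obtained variation, embedding and functoriality formulas in the equivariant setting. The condition is restrictive: for odd dimensional fibers it forces the family index to vanish.

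In this paper we remove the condition from all three formulas. They acquire one additional term, which is determined by the spectral data near zero. We also study when the eta form is a current.

### 1.1. Earlier work

The usual way to avoid the kernel bundle condition is to perturb the operators so that they become invertible; see [FL], [L2], [L3], [Ho]. This changes the eta form. The recent paper [LM] still works under one of two conditions, a kernel bundle or an invertible perturbation.

For the unperturbed form, the closest result is due to Wittmann [W]. She proved integrability for odd dimensional fibers when a single simple eigenvalue crosses zero transversally. In finite rank, transgression currents were constructed by Harvey and Lawson [HL] under a finite volume condition, which they verified for real analytic bundle maps. Cibotaru [C] treated generic Quillen superconnections, using Quillen's Cayley transform [Q].

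We use these finite rank ideas, together with a polynomial approximation argument of Yomdin [Y]. As in [L], the three formulas are deduced from Liu's theorems for perturbed eta forms by a comparison formula. The new point is that the comparison holds for every smooth family.

### 1.2. Eta forms and finite rank models

Let $G$ be a compact Lie group and $B$ a closed $G$-manifold. A *family* $\mathcal F$ over $B$ consists of:

- an equivariant submersion $W\to B$ with closed fiber $X$;
- an equivariant spin structure on $TX$, an invariant metric on $TX$ and an invariant horizontal subbundle;
- a $\mathbb Z_2$-graded equivariant Hermitian bundle $E$ over $W$ with an invariant unitary connection.

Let $D$ be the fiberwise Dirac operator. It acts on the bundle $\mathcal E$ of fiberwise sections, which has a unitary connection $\nabla^{\mathcal E}$. For $g\in G$, the *heat form* is the closed form on $\mathbb R_+\times B^g$ given by
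$$
\omega_g(D)=\psi\,\widetilde{\operatorname{Tr}}\big[g\exp(-\mathbb B^2)\big],\qquad 
\mathbb B=uD+\nabla^{\mathcal E}-\frac{c(T)}{4u}+du\wedge\partial_u .
$$
The normalization $\psi$ and the trace $\widetilde{\operatorname{Tr}}$ are those of [L, §2]. Set
$$
\tilde\eta_{g,t}(D)=-\int_0^t\{\omega_g(D)\}^{du}\,du,\qquad 
I_g(D)=\int_{X^g}\widehat{\mathrm A}_g(TX)\operatorname{ch}_g(E).
$$
By the local index theorem (see [L1]), the first integral converges at $0$, and
$$
d\tilde\eta_{g,t}(D)=I_g(D)-\omega_g(D)|_{u=t}.\tag{1.1}
$$
The same definitions apply to a finite rank superconnection $uv+\nabla^L$.

**Theorem 1.1.** *For every family, the integral $\tilde\eta_g(D)=\lim_{t\to\infty}\tilde\eta_{g,t}(D)$ converges absolutely outside a countable union of hypersurfaces of $B^g$.*

A *window* is an open set $U\subset B$ together with $c>0$ such that $\pm c\notin\operatorname{spec}D_b$ for $b\in U$. The eigenspaces with $|\lambda|<c$ then form a bundle $F=F_c$ over $U$ [BGV, Proposition 9.10]. It carries the projected connection $\nabla^F$ and the endomorphism $A=D|_F$.

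**Definition 1.2.** Let $\dim X$ be even. A *model* of $D$ is a finite rank $\mathbb Z_2$-graded equivariant Hermitian bundle $L$ over $B$, with an invariant unitary connection and an invariant odd self-adjoint endomorphism $v$, which agrees with $D$ near zero. This means that, for some $a>0$, there are isometries
$$
j:\ker(v_b-\lambda)\to\ker(D_b-\lambda),\qquad b\in B,\ |\lambda|<a,
$$
onto the eigenspaces and compatible with $G$ and the gradings. On every window with $c<a$, they must form a smooth isomorphism of spectral bundles preserving the projected connections.

Let $\mathcal P$ be the family of circles over $S^1$ twisted by the Poincaré line bundle on $\mathbb T^2$. Let $\Sigma D$ be the Dirac operator of $\mathcal F\times\mathcal P$ over $B\times S^1$. If $\dim X$ is odd, a model of $D$ means a model of $\Sigma D$.

Let $S$ be a point if $\dim X$ is even, and $S^1$ if it is odd. For a model $L$, put $\tilde\eta_{g,t}(L)=\int_S\tilde\eta_{g,t}(v)$.

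**Theorem 1.3.** *Every family has a model. For every model $L$, the limit $\tilde\eta_g(L)=\lim_{t\to\infty}\tilde\eta_{g,t}(L)$ exists almost everywhere, and $\tilde\eta_{g,t}(D)-\tilde\eta_{g,t}(L)$ converges in $L^1$. Its limit $\Delta_g(D,L)=\tilde\eta_g(D)-\tilde\eta_g(L)$ satisfies, as a current,*
$$
d\Delta_g(D,L)=I_g(D)-\int_S\operatorname{ch}_g(L).
$$

In the rest of the introduction, $G$ acts trivially on $B$. For measurable forms, we write $\alpha_g\equiv\beta_g$ if there is $x\in K_G^*(B)$, independent of $g$, such that $\alpha_g-\beta_g-\operatorname{ch}_g(x)$ is integrable and exact as a current. For smooth forms this is the relation used in [L].

Let $D_0,D_1$ have the same parity and the same index. Their models $L_0,L_1$ are then stably isomorphic. A stable isomorphism gives a Chern–Simons form $\widetilde{\operatorname{ch}}_g(L_0,L_1)$, with differential $\operatorname{ch}_g(L_1)-\operatorname{ch}_g(L_0)$. We define the *kernel term*
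$$
\kappa_g(D_0,D_1)=\tilde\eta_g(L_1)-\tilde\eta_g(L_0)-\int_S\widetilde{\operatorname{ch}}_g(L_0,L_1).
$$
Modulo $\equiv$, it is independent of all choices (Section 3). So it depends only on the spectral data of $D_0,D_1$ in an arbitrarily small interval around zero.

### 1.3. Variation formula

Let $D_0,D_1$ correspond to two choices of horizontal subbundle, metrics and connection. Set
$$
\Theta^{\rm var}_g=\int_{X^g}\widetilde{\widehat{\mathrm A}}_g(\nabla_0^{TX},\nabla_1^{TX})\operatorname{ch}_g(E,\nabla_0^E)
+\int_{X^g}\widehat{\mathrm A}_g(TX,\nabla_1^{TX})\,\widetilde{\operatorname{ch}}_g(\nabla_0^E,\nabla_1^E).
$$

**Theorem 1.4.** *With no assumption on the kernels,*
$$
\tilde\eta_g(D_1)-\tilde\eta_g(D_0)\equiv\Theta_g^{\rm var}+\kappa_g(D_0,D_1).
$$

### 1.4. Embedding formula

Let $W\to V$ be an equivariant embedding over $B$ of even codimension, with spin fibers $Y\subset X$ and induced geometric data, as in [L, §1.4]. Let $\mu$ be a twisting bundle over $W$ and $\xi=\xi_+\oplus\xi_-$ its geometric direct image over $V$. Let $\gamma_g$ be the equivariant Bismut–Zhang current of [L2]. Set
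$$
\Theta_g^{\rm emb}=\int_{X^g}\widehat{\mathrm A}_g(TX)\,\gamma_g
+\int_{Y^g}\widetilde{\widehat{\mathrm A}}_g(\nabla^{TY}\oplus\nabla^{N_{Y/X}},\nabla^{TX})\,\widehat{\mathrm A}_g^{-1}(N_{Y/X})\operatorname{ch}_g(\mu).
$$

**Theorem 1.5.** *With no assumption on the kernels,*
$$
\tilde\eta_g(D_X^\xi)\equiv\tilde\eta_g(D_Y^\mu)+\Theta_g^{\rm emb}+\kappa_g(D_Y^\mu,D_X^\xi).
$$

### 1.5. Functoriality

Let $W\to V\to B$ be equivariant submersions with spin fibers $X$ and $Y$, and let $Z$ be the fiber of the composite. Fix geometric data for the three submersions and a twisting bundle $E$ over $W$. Set
$$
\Theta_g^{\rm fun}=\int_{Z^g}\widetilde{\widehat{\mathrm A}}_g(\nabla^{TY}\oplus\nabla^{TX},\nabla^{TZ})\operatorname{ch}_g(E).
$$
Let $L$ be any model of $D_X$. It is a bundle over $V\times S$, and it takes the place of $\ker D_X$. Let $D^L$ be the Dirac operator of $V\times S\to B$ twisted by $L$.

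**Theorem 1.6.** *With no assumption on the kernels,*
$$
\tilde\eta_g(D_Z)\equiv\tilde\eta_g(D^L)+\int_{Y^g}\widehat{\mathrm A}_g(TY)\big(\tilde\eta_g(D_X)-\tilde\eta_g(L)\big)+\Theta_g^{\rm fun}+\kappa_g(D^L,D_Z).
$$

Suppose that the kernels form bundles. If the fibers over $B$ are odd dimensional, Theorems 1.4–1.6 reduce to the formulas of [L]. If they are even dimensional, a Chern–Simons form of the kernel bundles remains. This term is missing from Theorems 1.4–1.6 in the May 2021 version of [L], and it cannot be dropped (Remark 5.2).

### 1.6. Eta currents

One would like $\tilde\eta_g(D)$ itself to be a current. By additivity, we take $E$ ungraded when discussing this.

At $b\in B$, choose a window with $F_b=\ker D_b$. For each irreducible representation $\rho$ of $G$, write the operator induced by $A$ on $\operatorname{Hom}_G(\rho,F)$ in a unitary frame. This gives a germ $A_\rho:(B,b)\to(\mathsf M,0)$, called a *reduced germ*. Here $\mathsf M$ is the space of Hermitian matrices, which are required to be odd if $\dim X$ is even.

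A germ $A$ has *analytic type* if it becomes real analytic after a smooth change of coordinates and a substitution $A\mapsto\Lambda^*A\Lambda$. Here $\Lambda$ is smooth and invertible, and even if $\dim X$ is even. Zero germs and submersions have analytic type.

**Theorem 1.7.**

(a) *For every family and every $\delta>0$, $\|\tilde\eta_{g,t}(D)\|_{L^1}=O(t^\delta)$ as $t\to\infty$.*

(b) *Suppose that all reduced germs have analytic type, which holds if the geometric data are real analytic. Then $\tilde\eta_{g,t}(D)\to\tilde\eta_g(D)$ in $L^1$. Moreover $\omega_g(D)|_{u=t}$ converges to a current $R_g(D)$ of finite mass, and $d\tilde\eta_g(D)=I_g(D)-R_g(D)$.*

(c) *The germs not of analytic type have infinite codimension. That is, for every $r$ their $r$-jets lie in an algebraic set $Z_r$, and $\operatorname{codim}Z_r\to\infty$.*

The next result extends Wittmann's formula to kernels of arbitrary dimension. It identifies $\kappa_g$ with a weighted count of eigenvalue crossings. Put $K_\rho=\operatorname{Hom}_G(\rho,\ker D)$ and $B_\rho=\{\dim K_\rho=1\}$.

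**Theorem 1.8.** *Let $\dim X$ be odd, and suppose that all reduced germs are submersions. Coorient the hypersurface $B_\rho$ by the increase of the eigenvalue. Then*
$$
\mathrm{Cr}_g(D)=\sum_\rho\operatorname{Tr}\rho(g)\;\delta_{B_\rho}\wedge\operatorname{ch}(K_\rho)
$$
*has finite mass, and $d\tilde\eta_g(D)=I_g(D)+\mathrm{Cr}_g(D)$.*

*Suppose that a path $\tilde D$ from $D_0$ to $D_1$, constant near its ends, satisfies the hypothesis over $[0,1]_s\times B$. Then, modulo exact currents,*
$$
\tilde\eta_g(D_1)-\tilde\eta_g(D_0)=\Theta_g^{\rm var}+\int_0^1\{\mathrm{Cr}_g(\tilde D)\}^{ds}\,ds.
$$

Finally, the hypothesis in Theorem 1.7(b) cannot be removed.

**Theorem 1.9.** *Let $G$ be trivial. In each parity there is a smooth family, invertible except at one point, such that*
$$
\int_B\tilde\eta_t(D)=\pm\frac1{2\pi}\log t+O(1),
$$
*and $\tilde\eta(D)$ has no extension across that point as a current.*

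### 1.7. Organization

Section 2 proves Theorems 1.1 and 1.3. Sections 3–5 prove Theorems 1.4–1.6, and Section 6 proves Theorems 1.7–1.9.

**Notation.** We write $+$ for the disjoint union of families and $\mathrm{op}$ for reversal of the grading of the twisting bundle. A graded bundle over $B$ is regarded as a family whose fiber is a point. As in [L] and [L3], a fiber may have components of different dimensions of the same parity. In Theorems 1.4–1.6 we assume $\dim X>0$. Brackets are supercommutators, and $D$ anticommutes with odd forms.

## 2. Bismut–Cheeger eta forms

In this section $G$ may act nontrivially on $B$.

### 2.1. Reduction to finite rank

Let $U\subset B^g$ be a closed coordinate cube contained in a window, with coordinates $x_1,\dots,x_n$. Trivialize $F$ unitarily and write $\nabla^F=d+\Gamma$. For $u\ge1$, put
$$
x_0=\tau=\log u,\qquad \Phi=(uA+i)^{-1}.
$$
Let $J$ be the sum of the absolute values of all minors of the real Jacobian matrix of $\Phi$ with respect to $x_0,\dots,x_n$. We include the empty minor, which is $1$. Write $J=J'+J''$, where $J'$ collects the minors involving $x_0$. Norms of forms are taken in these coordinates.

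**Lemma 2.1.** *On $[0,\infty)_\tau\times U$,*
$$
|\omega_g(D)-\omega_g(A)|\le Cu^{-1}J,\qquad 
|\iota_{\partial_\tau}\omega_g(A)|\le CJ',\qquad 
\big|\omega_g(A)|_{u=\mathrm{const}}\big|\le CJ''.
$$
*This also holds if $D$ has finite rank, or is modified by a smooth invariant family of odd self-adjoint smoothing operators.*

*Proof.* We first remove the coupling between $F$ and $F^\perp$, following the idea of [BGV, Chapter 9]. Write $\nabla^{\mathcal E}=\nabla^0+\theta$, where $\nabla^0$ is block diagonal and $\theta=\sum dx^i\theta_i$ is off-diagonal. The $\theta_i$ are smoothing.

Let $D'=D|_{F^\perp}$. Since the spectra of $A$ and $-D'$ are disjoint, there are odd off-diagonal smoothing operators $\mathcal K_i$ with $\mathcal K_iD+D\mathcal K_i=-\theta_i$. The block $F\to F^\perp$ is
$$
-\frac1{2\pi i}\oint_{|z|=c}(D'+z)^{-1}\theta_i\,(z-A)^{-1}dz,
$$
and the other block is similar. The form $\mathcal K=\sum dx^i\mathcal K_i$ is even, nilpotent and $g$-invariant, and $[\mathcal K,D]=-\theta$. Hence
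$$
e^{\mathcal K/u}\,\mathbb B\,e^{-\mathcal K/u}=H+\nabla^0+d_\tau+u^{-1}C_u,\qquad H=uD.
$$
Here $C_u$ is a polynomial in $u^{-1}$. Its coefficients are forms of degree at least two, with values in sums of bundle endomorphisms and smoothing operators. The conjugation does not change the heat form.

The new curvature is $H^2+Q$, where
$$
Q=[\nabla^0+d_\tau,H]+(\nabla^0)^2+u^{-1}[C_u,H]+O(u^{-1}).
$$
Write $Q=\sum_{I\ne\emptyset}dx^IQ_I$, and set
$$
\hat Q=\sum dx^I\hat Q_I,\qquad \hat Q_I=(H+i)^{-1}Q_I(H+i)^{-1}.
$$
The third term of $Q$ contributes $O(u^{-1})$ to $\hat Q$, because $H(H+i)^{-1}$ is bounded. The first two terms are block diagonal. On $F^\perp$ they have order at most one and size $O(u)$, while $(uD'+i)^{-1}$ is $O(u^{-1})$ as a map from $L^2$ to the first Sobolev space. So their $F^\perp$ blocks also contribute $O(u^{-1})$. On $F$ they equal $d(uA)+[\Gamma,uA]+(\nabla^F)^2$. Therefore, in operator norm,
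$$
\hat Q=-d\Phi+\Xi+O(u^{-1}).\tag{2.1}
$$
Here $\Xi$ acts on $F$, is uniformly bounded and contains no $d\tau$. The operator $-d\Phi+\Xi$ is exactly the $\hat Q$ of the superconnection $uA+\nabla^F+d_\tau$.

Now let $\mathscr C$ be the curve at distance $1$ from $[0,\infty)$, and put
$$
p(z)=(H+i)(z-H^2)^{-1},\qquad q(z)=(H+i)^2(z-H^2)^{-1}.
$$
Expand the resolvent of $H^2+Q$. The heat form becomes a finite linear combination of terms
$$
dx^{I_1}\cdots dx^{I_k}\,\mathcal T_k(\hat Q_{I_1},\dots,\hat Q_{I_k}),
$$
with coefficients depending only on the degrees $|I_l|$. Here $\mathcal T_0=\operatorname{Tr}_s[ge^{-H^2}]$, and
$$
\mathcal T_k(X_1,\dots,X_k)=\operatorname{Tr}_s\Big[g\int_{\mathscr C}e^{-z}\,p(z)X_1q(z)X_2\cdots q(z)X_k\,p(z)\,dz\Big].\tag{2.2}
$$
In the odd case, $\operatorname{Tr}_s$ refers to the grading of $E$.

On $\mathscr C$ we have $\|p(z)\|,\|q(z)\|\le2+|z|$. Fix an integer $m>\dim X$ and integrate by parts $m$ times. This inserts $m$ factors $(z-H^2)^{-1}$. Each has Schatten $m$-norm at most $(2+|z|)\|(1+D^2)^{-1}\|_m$. By Hölder's inequality,
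$$
|\mathcal T_k(X_1,\dots,X_k)|\le C\|X_1\|\cdots\|X_k\|,
$$
uniformly for $u\ge1$.

Substitute (2.1) and expand multilinearly. For $k\ge1$, the terms which do not contain the remainder act on $F$, and they give the corresponding terms of $\omega_g(A)$. For $k=0$, the difference is exponentially small.

Finally, write $\Phi=\sum\Phi_\alpha e_\alpha$ in a real basis. A term with $l$ entries equal to $d\Phi$ is a combination of the forms $d\Phi_{\alpha_1}\wedge\dots\wedge d\Phi_{\alpha_l}\wedge dx^I$. Its coefficients are bounded, and they are $O(u^{-1})$ if the remainder occurs. This gives all three estimates. ∎

**Lemma 2.2.** *For every smooth $A$ and every $\delta>0$,*
$$
\int_k^{k+1}\!\!\int_UJ\le C_\delta\,e^{\delta k}\qquad(k\ge0).
$$
*In particular, $\omega_g(D)-\omega_g(A)$ is integrable on $[0,\infty)\times U$.*

*Proof.* Suppose first that $A$ is a polynomial of degree at most $r$. Then the $\Phi_\alpha$ are rational functions of $(u,x)$ of bounded degree, with values in $[-1,1]$. A minor of size $l$ is the Jacobian of $l$ of these functions in $l$ of the variables, the others being frozen. By Bézout's theorem, the number of nondegenerate preimages of a point is bounded. The area formula therefore bounds the integral of the minor over these $l$ variables. Integrating over the remaining variables gives
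$$
\int_k^{k+1}\!\!\int_{U_1}J\le C_r\tag{2.3}
$$
for every cube $U_1\subset U$. The constant is independent of $k$ and of the coefficients of $A$.

In general, we may assume $n>0$. Cut $U$ into $O(e^{\delta k})$ cubes of side $\ell\le e^{-\delta k/n}$. On each cube, let $A^\flat$ be the Taylor polynomial of $A$ of degree $r$ at the center. It is Hermitian, and $\|A-A^\flat\|_{C^1}\le C\ell^r$. Since $d\Phi=-\Phi\,d(uA)\,\Phi$,
$$
|d\Phi|+|d\Phi^\flat|\le Cu,\qquad |d\Phi-d\Phi^\flat|\le Cu^2\ell^r.
$$
Thus $|J-J^\flat|\le Cu^{n+2}\ell^r$. This is bounded for $\tau\in[k,k+1]$ if $r\delta\ge n(n+2)$. Summing (2.3) over the cubes proves the estimate. The last assertion follows from Lemma 2.1 by taking $\delta<1$. ∎

*Proof of Theorem 1.1.* At $b\in B^g$, choose a window with $F_b=\ker D_b$, so that $A(b)=0$. If $dA(b)=0$, then $d\Phi=0$ along $[0,\infty)\times\{b\}$. There $J=1$ and $J'=0$. By Lemma 2.1, the integrand at $b$ is $O(e^{-\tau})\,d\tau$, and the integral converges absolutely.

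Suppose that $dA(b)\ne0$. The nearby points whose kernel has the same dimension are zeros of $A$, so they lie in a smooth hypersurface. For each dimension of the kernel, countably many such neighborhoods cover the exceptional points. ∎

### 2.2. Construction of models

**Lemma 2.3.** *Every family has a model.*

*Proof.* It suffices to treat even $\dim X$. For any $b$ and $c$, let $F_c(b)$ be the sum of the eigenspaces with $|\lambda|<c$.

By compactness, there are finitely many sections of $\mathcal E^-$ whose projections span $F_3^-(b)$ at every $b$. By the Peter–Weyl theorem, we may take them in a finite dimensional $G$-module. Pairing with these sections gives an equivariant map $\iota$ from $\mathcal E^-$ to a trivial finite rank $G$-bundle $L^-$. It is injective on each $F_3^-(b)$.

Choose an invariant metric on $L^-$ for which $\iota$ is isometric on each $F_2^-(b)$. Such metrics exist on windows with $2<c<3$. The condition is convex, so they can be patched and averaged over $G$.

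Let $f$ be smooth, odd and nondecreasing, with $f(\lambda)=\lambda$ for $|\lambda|\le\frac12$ and $f(\lambda)=1$ for $\lambda\ge1$. On a window with $1<c<2$, set
$$
L^+=F_c^+\oplus(\iota F_c^-)^\perp,\qquad v_+=\iota f(D)\oplus1:L^+\to L^-.
$$
For two windows with $c<c'$, the map $\iota f(D)$ is unitary from $F_{c'}^+\ominus F_c^+$ onto $\iota(F_{c'}^-\ominus F_c^-)$. Use it, and the identity on the other summands, to identify the two versions of $L^+$. These identifications satisfy the cocycle condition and preserve $v_+$. They define an equivariant Hermitian bundle $L$, and we put $v=v_++v_+^*$.

Locally, $v$ is the sum of $f(D)|_{F_c}$ and an involution. So $v$ and $D$ have the same eigenspaces for $|\lambda|<\frac12$.

On each of these windows, take $\nabla^{F_c}$ on $F_c$ and any unitary connection on the complement. This connection has the required projections to the spectral bundles below $\frac12$. The requirement is affine, so patching and averaging give $\nabla^L$. ∎

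### 2.3. The comparison formula

Let $\dim X$ be even. A *perturbation operator* is a smooth invariant family $\mathcal A$ of bounded odd self-adjoint pseudodifferential operators such that $D+\mathcal A$ is invertible. Fix a cutoff $\beta$ with $\beta(u)=0$ for $u\le1$ and $\beta(u)=1$ for $u\ge2$. Adding $u\beta(u)\mathcal A$ to $\mathbb B$ defines a smooth eta form $\tilde\eta_g(\mathcal A)$, whose differential is $I_g(D)$ [L, §2].

Let $L$ be a model. Choose an even function $\chi\in C_c^\infty(-a,a)$ equal to $1$ on $[-a/2,a/2]$. On $\mathcal E\oplus L^{\rm op}$, set
$$
\mathcal J=\begin{pmatrix}0&j\chi(v)\\ (j\chi(v))^*&0\end{pmatrix},\qquad 
\mathcal D_s=\begin{pmatrix}D&0\\0&-v\end{pmatrix}+s\mathcal J.
$$
The operator $\mathcal J$ is odd and anticommutes with $\mathcal D_0$. Hence
$$
\mathcal D_s^2=\big(D^2+s^2\chi(D)^2\big)\oplus\big(v^2+s^2\chi(v)^2\big),
$$
and $\mathcal D_s$ is invertible for $s>0$. So $\mathcal A_L=(0\oplus(-v))+\mathcal J$ is a perturbation operator for $\mathcal F+L^{\rm op}$. In particular, $[L]=\operatorname{Ind}D$.

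**Proposition 2.4.** *The difference $\tilde\eta_{g,t}(D)-\tilde\eta_{g,t}(L)$ converges almost everywhere and in $L^1$. Its limit equals $\tilde\eta_g(\mathcal A_L)$ plus the differential of an integrable form.*

*Proof.* On a window with $c<a$, the operators $D$ and $v$ have the same $(F,\nabla^F,A)$. By Lemma 2.2, $\omega_g(D)-\omega_g(v)$ is integrable on $[0,\infty)_\tau\times B^g$. This proves the convergence.

Add $ds\wedge\partial_s+u\beta(u)\big((0\oplus(-v))+s\mathcal J\big)$ to the superconnection of $\mathcal F+L^{\rm op}$. Let $\Omega$ be the resulting heat form on $\mathbb R_+\times[0,1]_s\times B^g$. For $u\le1$ it contains no $ds$. For $u\ge2$ it is the heat form of the family $\mathcal D_s$ over $[0,1]\times B^g$.

We claim that $\Omega$ is integrable for $\tau\ge0$. Near a point with $s>0$, apply Lemma 2.2 with $F=0$. Near $(0,b)$, take a window for $D$ with $c<a/2$. It is also a window for $\mathcal D_s$ near $(0,b)$. The spectral bundle is $F\oplus F^{\rm op}$, with connection $\nabla^F\oplus\nabla^F$ and endomorphism
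$$
\begin{pmatrix}A&s\\ s&-A\end{pmatrix}.
$$
The odd involution $\sigma=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$ commutes with $g$ and supercommutes with this finite rank superconnection. The corresponding heat operator is therefore a supercommutator with $\sigma$, and its heat form vanishes identically. Lemma 2.2 proves the claim.

The form $\Omega$ is closed. For $t\ge2$, Stokes' formula gives
$$
\tilde\eta_{g,t}(\mathcal A_L)-\tilde\eta_{g,t}(D)+\tilde\eta_{g,t}(L)
=\pm\int_0^1\{\Omega|_{u=t}\}^{ds}ds\ \pm\ d\int_1^t\!\!\int_0^1\{\Omega\}^{du\,ds}\,ds\,du .
$$
At $s=0$ we used that the factor $\beta$ only reparametrizes the integral for $L$, and that $-v$ is conjugate to $v$ by the grading.

By the claim, the first term on the right tends to zero in $L^1$ along a sequence $t\to\infty$. The double integral converges in $L^1$. The proposition follows. ∎

*Proof of Theorem 1.3.* For even $\dim X$, combine Theorem 1.1, Lemma 2.3 and Proposition 2.4.

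Heat forms are multiplicative under products of families. The integral $\int_{S^1}\omega(\mathcal P)$ is a closed $0$-form on $\mathbb R_+$. Letting $u\to0$ shows that it is the degree of the Poincaré bundle, which we normalize to be $1$. Thus, in either parity and with compatible product orientations,
$$
\int_{S^1}\omega_g(\Sigma D)=\omega_g(D).\tag{2.4}
$$
For odd $\dim X$, apply the even case to $\Sigma D$ and integrate over $S^1$. By Fubini's theorem, $\tilde\eta_{g,t}(D)-\tilde\eta_{g,t}(L)$ converges almost everywhere and in $L^1$ to
$$
\Delta_g(D,L)=\int_{S^1}\Delta_g(\Sigma D,L).\tag{2.5}
$$
Together with Theorem 1.1, this proves all the assertions. ∎

## 3. Anomaly formula

From now on, $G$ acts trivially on $B$. We use the following results of Liu.

**Proposition 3.1** ([L3, Proposition 3.3 and Theorem 1.2]). *Let the fibers be even dimensional.*

(a) *If the index vanishes and the fiber has a component of positive dimension, a perturbation operator exists.*

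(b) *In the setting of Section 1.3, any perturbation operators $\mathcal A_0,\mathcal A_1$ satisfy $\tilde\eta_g(\mathcal A_1)-\tilde\eta_g(\mathcal A_0)\equiv\Theta_g^{\rm var}$.*

**Lemma 3.2.** *Let $\dim X$ be even and let $L$ be a model of $D$. Let $L'$ be a graded equivariant Hermitian bundle with connection over $B$, and let $\mathcal A$ be a perturbation operator for $\mathcal F+L'^{\,\rm op}$. Then*
$$
\Delta_g(D,L)\equiv\tilde\eta_g(\mathcal A)-\widetilde{\operatorname{ch}}_g(L',L).
$$

*Proof.* Both $L$ and $L'$ represent $\operatorname{Ind}D$. So there are equivariant bundles $M,M'$ with
$$
L\oplus M\oplus M^{\rm op}\simeq L'\oplus M'\oplus M'^{\,\rm op}.
$$
Extend $\mathcal A_L$ to $M\oplus M^{\rm op}$ by the operator exchanging the two summands, and extend $\mathcal A$ in the same way. This does not change the eta forms, by the argument with $\sigma$ above. The two enlarged families differ only in the metric and connection on the finite rank summand. Proposition 3.1(b) gives
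$$
\tilde\eta_g(\mathcal A_L)-\tilde\eta_g(\mathcal A)\equiv-\widetilde{\operatorname{ch}}_g(L',L).
$$
Now apply Proposition 2.4. ∎

If $L'$ is another model, take $\mathcal A=\mathcal A_{L'}$. We obtain
$$
\Delta_g(D,L')-\Delta_g(D,L)\equiv\int_S\widetilde{\operatorname{ch}}_g(L',L).
$$
In the odd case this follows by applying the even case to $\Sigma D$ and using (2.5). Note that integration over $S^1$ preserves $\equiv$ for integrable forms, since it maps $\operatorname{ch}_gK_G^*(B\times S^1)$ into $\operatorname{ch}_gK_G^*(B)$.

A change of stable isomorphism changes a Chern–Simons form by the Chern character of a $K^1_G$-class, modulo exact forms. Hence $\kappa_g$ is independent of all choices.

*Proof of Theorem 1.4.* Let $L_0,L_1$ be models. The assertion is equivalent to
$$
\Delta_g(D_1,L_1)-\Delta_g(D_0,L_0)\equiv\Theta_g^{\rm var}-\int_S\widetilde{\operatorname{ch}}_g(L_0,L_1),\tag{3.1}
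$$
in which all terms are integrable.

**Case 1: $\dim X$ is even.** The family $\mathcal F_1+L_0^{\rm op}$ has index zero, so it has a perturbation operator $\mathcal A$. By Propositions 3.1(b) and 2.4,
$$
\tilde\eta_g(\mathcal A)\equiv\tilde\eta_g(\mathcal A_{L_0})+\Theta_g^{\rm var}\equiv\Delta_g(D_0,L_0)+\Theta_g^{\rm var}.
$$
Lemma 3.2, with $L=L_1$ and $L'=L_0$, gives (3.1).

**Case 2: $\dim X$ is odd.** Apply Case 1 to $\Sigma D_0$ and $\Sigma D_1$, and integrate over $S^1$. The integrand of the local term is multiplied by the Chern character of the Poincaré bundle, whose integral is $1$. Thus (2.5) gives (3.1). ∎

## 4. Embedding formula

**Proposition 4.1** ([L2, Proposition 3.6 and Theorem 3.7], in the form of [L, §4]). *Let the fibers be even dimensional. If $D_Y^\mu$ has a perturbation operator $\mathcal A_Y$, then $\operatorname{Ind}D_X^\xi=0$. Every perturbation operator $\mathcal A_X$ for $D_X^\xi$ then satisfies $\tilde\eta_g(\mathcal A_X)\equiv\tilde\eta_g(\mathcal A_Y)+\Theta_g^{\rm emb}$.*

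*Proof of Theorem 1.5.* Let $L_0$ and $L_1$ be models of $D_Y^\mu$ and $D_X^\xi$.

**Case 1: $\dim X$ is even.** As in [L, §4], extend the embedding by the identity to $W\sqcup B\to V\sqcup B$. Put $L_0^{\rm op}$ on both new components. This does not change $\Theta_g^{\rm emb}$. Propositions 3.1(a) and 4.1 give a perturbation operator $\mathcal A$ for $\mathcal F_X+L_0^{\rm op}$ with
$$
\tilde\eta_g(\mathcal A)\equiv\tilde\eta_g(\mathcal A_{L_0})+\Theta_g^{\rm emb}.
$$
By Proposition 2.4 and Lemma 3.2,
$$
\Delta_g(D_X^\xi,L_1)-\Delta_g(D_Y^\mu,L_0)\equiv\Theta_g^{\rm emb}-\widetilde{\operatorname{ch}}_g(L_0,L_1).
$$
This is the assertion.

**Case 2: $\dim X$ is odd.** Apply Case 1 to $W\times\mathbb T^2\to V\times\mathbb T^2$ over $B\times S^1$, with $\mu$ and $\xi$ tensored by the Poincaré bundle. Then integrate over $S^1$, as in Section 3. ∎

## 5. Functoriality

**Proposition 5.1** ([L3, Lemma 3.6 and Theorem 1.3]). *Let $X$ and $Y$ be even dimensional. If $D_X$ has a perturbation operator $\mathcal A_X$, then $\operatorname{Ind}D_Z=0$. Every perturbation operator $\mathcal A_Z$ for $D_Z$ then satisfies*
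$$
\tilde\eta_g(\mathcal A_Z)\equiv\int_{Y^g}\widehat{\mathrm A}_g(TY)\,\tilde\eta_g(\mathcal A_X)+\Theta_g^{\rm fun}.
$$

*Proof of Theorem 1.6.* Let $L_0$ and $L_1$ be models of $D^L$ and $D_Z$. Let $S'$ be a point or a circle according to the parity of $\dim Z$. We must prove
$$
\Delta_g(D_Z,L_1)-\Delta_g(D^L,L_0)\equiv\int_{Y^g}\widehat{\mathrm A}_g(TY)\,\Delta_g(D_X,L)+\Theta_g^{\rm fun}-\int_{S'}\widetilde{\operatorname{ch}}_g(L_0,L_1).\tag{5.1}
$$

**Case 1: $\dim X$ and $\dim Y$ are even.** Apply Proposition 5.1 to the family $\mathcal F_X+L^{\rm op}$ over $V$, with perturbation operator $\mathcal A_L$. The composite family has Dirac operator $D_Z\oplus(D^L)^{\rm op}$ and model $L_1\oplus L_0^{\rm op}$. It has a perturbation operator $\mathcal A$, and
$$
\tilde\eta_g(\mathcal A)\equiv\int_{Y^g}\widehat{\mathrm A}_g(TY)\,\tilde\eta_g(\mathcal A_L)+\Theta_g^{\rm fun}.
$$
Fiber integration preserves integrability and exactness. So Proposition 2.4, applied over $V$, allows us to replace $\tilde\eta_g(\mathcal A_L)$ by $\Delta_g(D_X,L)$. Lemma 3.2 with $L'=0$ now gives (5.1).

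**Case 2: $\dim X$ is even and $\dim Y$ is odd.** Apply Case 1 to
$$
W\times\mathbb T^2\to V\times\mathbb T^2\to B\times S^1,
$$
with $E$ and $L$ tensored by the Poincaré bundle. This multiplies $\Delta_g(D_X,L)$ by the Chern character of that bundle. The two families over $B\times S^1$ are $\Sigma D_Z$ and $\Sigma D^L$. Integration over $S^1$ gives (5.1).

**Case 3: $\dim X$ is odd.** Apply Case 1 or Case 2 to
$$
W\times\mathbb T^2\to V\times S^1\to B,
$$
where the first family is $\Sigma D_X$ with model $L$. The composite is the product of $\mathcal F_Z$ with a fixed torus twisted by the Poincaré bundle.

The Dirac operator of this torus has a one dimensional kernel, which is even. By the McKean–Singer formula, the product has the same heat form as $D_Z$. It also has the same spectral data near zero, and hence the same models. The local term is unchanged. Thus (2.5) gives (5.1). ∎

**Remark 5.2.** Suppose that $K=\ker D$ is a bundle.

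If $\dim X$ is even, $(K,v=0)$ is a model, and its eta form vanishes. So the kernel term is $-\widetilde{\operatorname{ch}}_g(K_0,K_1)$.

If $\dim X$ is odd, take $L=K\otimes\mathbb C^{1|1}$ and $v_+=\varphi(\vartheta)$. Here $\varphi:S^1\to\mathbb C$ vanishes only at $\vartheta=0$, and near $0$ it is $\vartheta$ times a constant of modulus one. By (6.2) below,
$$
\tilde\eta_g(L)=\pm\frac1{2\pi}\Big(\int_{S^1\setminus\{0\}} d\arg\varphi\Big)\operatorname{ch}_g(K).
$$
The coefficient lies in $\frac12+\mathbb Z$, and we can choose it to be $-\frac12$. Then $\Delta_g(D,L)$ is the reduced eta form of [L]. Since $L^+=L^-$, we have $\widetilde{\operatorname{ch}}_g(0,L)\equiv0$. Also, the corresponding $D^L$ is the sum of a family and its opposite, so it contributes nothing to (5.1). This recovers the formulas of [L] when the fibers over $B$ are odd dimensional.

For even dimensional fibers, the kernel term is necessary. Take $G$ trivial, $B=S^1$ and $X=\mathbb T^2$. Let $E$ be the Poincaré bundle on $X$ tensored with the trivial line on $B$, with connection $d+i\lambda\,db$. The eta form vanishes for every $\lambda\in\mathbb R$. Between the parameters $0$ and $\lambda$, the integral of $\Theta^{\rm var}$ is a fixed nonzero multiple of $\lambda$. On the other hand, $\int_B\operatorname{ch}(x)$ is an integer for every $x\in K^1(B)$. Chern–Simons terms do appear in [L, Theorem 3.4]; the example shows that they cannot be absorbed into $\operatorname{ch}_g(x)$.

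## 6. Eta currents

On a window, we have
$$
\omega_g(A)=\sum_\rho\operatorname{Tr}\rho(g)\,\omega(A_\rho).
$$
So the finite rank questions reduce to the case of a trivial group.

### 6.1. Integrability

**Lemma 6.1.** *If $A$ has analytic type, then on a sufficiently small cube*
$$
\int_0^\infty\!\!\int_UJ'<\infty,\qquad \sup_\tau\int_UJ''<\infty.
$$

*Proof.* If $A$ is analytic, then $\Phi$ is a globally subanalytic function of $(u,x)$. In a family of such maps, the number of isolated preimages of a point is uniformly bounded [DM]. The area formula gives both estimates, as in Lemma 2.2. For $J'$, the unbounded variable is among those to which the area formula is applied.

The estimates are invariant under changes of coordinates. Now replace $A$ by $\Lambda^*A\Lambda$, and put $M=(\Lambda\Lambda^*)^{-1}$. Then $\Phi$ is replaced by
$$
\Lambda^{-1}\,\Phi\,\big(1+i(M-1)\Phi\big)^{-1}(\Lambda^*)^{-1}.
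$$
The middle inverse equals $1-i(M-1)(uA+iM)^{-1}$, and it is uniformly bounded because $M>0$. Thus the new $\Phi$ is a smooth function of $(x,\Phi)$, with bounded derivatives along the graph of $\Phi$. By the chain rule, $J'$ and $J''$ increase by at most a constant factor. ∎

*Proof of Theorem 1.7.* Part (a) follows from Lemmas 2.1 and 2.2.

For (b), Lemmas 2.1, 2.2 and 6.1 give convergence of $\tilde\eta_{g,t}(D)$ in $L^1$. By (1.1), the limit $R_g(D)$ exists and satisfies the stated equation. By Lemma 2.2, $(\omega_g(D)-\omega_g(A))|_{u=t}$ tends to zero in $L^1(U)$ along a sequence. Hence
$$
R_g(D)=R_g(A)\quad\text{on the interior of }U.\tag{6.1}
$$
The bound on $J''$ shows that this current has finite mass.

If the data are real analytic, then $D_b$ has coefficients analytic in $b$ in an analytic local trivialization. The spectral projections are then analytic. So are the $A_\rho$ in frames obtained by the Gram–Schmidt process.

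For (c), we use the finite determinacy method of Mather [M] and Tougeron [T]. Let $\mathcal O$ be the ring of smooth germs on $(\mathbb R^n,0)$ and $\mathfrak m$ its maximal ideal. Let $\mathsf H$ be the group of constant substitutions $\Lambda$, with Lie algebra $\mathfrak h$. Let $T_A\subset\mathcal O\mathsf M$ be the submodule generated by the $\partial_iA$ and by $\mathfrak h\cdot A$. Say that $A$ has *finite type* if $T_A\supset\mathfrak m^k\mathsf M$ for some $k$.

Such a germ has analytic type. Indeed, let $A_s$ be the linear path from $A$ to its Taylor polynomial of degree $k+1$. The generators of $T_{A_s}$ and $T_A$ differ by elements of $\mathfrak m^{k+1}\mathsf M$. Apply Nakayama's lemma over the ring of germs along $\{0\}\times[0,1]$. It gives $T_{A_s}\supset\mathfrak m^k\mathsf M$, and so $\partial_sA_s\in\mathfrak m^2T_{A_s}$, smoothly in $s$. Integrating the resulting vector field and $\mathfrak h$-valued function gives the change of coordinates and $\Lambda$.

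Next, every jet has an extension of finite type. Let $A^\flat$ be a polynomial of degree at most $r$ vanishing at $0$, and consider
$$
A^\flat+\sum_ix_i^{r+1}M_i.
$$
As a function of $(x,M)\in(\mathbb C^n\setminus0)\times\mathsf M_{\mathbb C}^n$, this is a submersion. The complexification of $\mathsf H$ has finitely many orbits in $\mathsf M_{\mathbb C}$, classified by ranks. By Sard's theorem, the map of $x$ is transverse to all of them on $\mathbb C^n\setminus0$, for $M$ outside a proper algebraic set. Choose such an $M$ which is real. The polynomial analogue of $\mathcal O\mathsf M/T_A$ is then supported at the origin, and the Nullstellensatz gives finite type.

Finally, put $d_r(A)=\dim\mathcal O\mathsf M/(T_A+\mathfrak m^r\mathsf M)$. It depends only on the $r$-jet, and $Z_r=\{d_r\ge r\}$ is algebraic. By Nakayama's lemma, $d_r$ increases strictly until it becomes constant, and it becomes constant exactly when $A$ has finite type. Hence $Z_{r+1}$ projects into $Z_r$, and a germ not of finite type has its $r$-jet in $Z_r$ for every $r$.

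Each irreducible component of $Z_r$ contains a jet with an extension of finite type. For large $r'$, its inverse image in the space of $r'$-jets is therefore irreducible and not contained in $Z_{r'}$. Thus $\operatorname{codim}Z_{r'}>\operatorname{codim}Z_r$ for large $r'$. This proves (c). ∎

### 6.2. The crossing formula

*Proof of Theorem 1.8.* By (6.1), it suffices to prove $R(A)=-\mathrm{Cr}(A)$ in finite rank, with $G$ trivial. We argue by induction on the dimension $N$ of the kernel at the point considered. Near that point, choose coordinates $(y,h)\in U'\times\operatorname{Herm}(N)$ in which $A=h$. Write $\omega_u$ for the heat form at fixed $u$.

For $N=0$ both sides vanish. For $N=1$,
$$
\omega_u=-\pi^{-1/2}e^{-u^2h^2}u\,dh\wedge\operatorname{ch}(F),
$$
which tends to $-\mathrm{Cr}(A)$.

Let $N\ge2$. The triples $(y,h,\ell)$, with $\ell$ a line in $\ker h$, form a smooth manifold. Its projection to the base is proper. It identifies a subset of full measure with $\{\dim\ker h=1\}$, and the Chern character form of $\ell$ is smooth. So $\mathrm{Cr}(A)$ has locally finite mass, and none of it lies on $\{h=0\}$.

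By induction and (6.1), the formula holds away from $\{h=0\}$. It remains to show that $R(A)$ has no mass on this set. Let $\chi(h)$ be a cutoff equal to $1$ near zero, and let $\phi$ be a test form. The part of $R(A)$ on $\{h=0\}$ takes on $\phi$ the value
$$
\lim_{\epsilon\to0}\lim_{u\to\infty}\int\chi(h/\epsilon)\,\omega_u\wedge\phi .
$$
Substitute $h\mapsto\epsilon h$, and rename $\epsilon u$ as $u$. The pulled back connection and test form converge smoothly to $\nabla_0$ and $\phi_0$, the pullbacks of their restrictions to $h=0$.

The term $\Xi$ in (2.1) depends Lipschitz continuously on $\Gamma$ in the $C^1$ norm, uniformly in $u$. By (2.2) and the bound on $J''$, replacing the connection by $\nabla_0$ therefore costs $O(\epsilon)$ in $L^1$, uniformly in $u$. After a second rescaling, the double limit becomes
$$
\int_{U'}\Big(\int_{\operatorname{Herm}(N)}\omega_1^{\nabla_0}\Big)\wedge\phi_0 .
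$$
Up to normalization, the inner integral is the Chern–Weil form of the invariant function
$$
\zeta\longmapsto\int_{\operatorname{Herm}(N)}\alpha(\zeta),\qquad 
\alpha(\zeta)=\operatorname{Tr}^{\rm odd}\exp\big(-(d+h)^2-\zeta\big),\quad\zeta\in\mathfrak u(N).
$$

The form $\alpha$ is an equivariant Chern character form, so it is equivariantly closed for conjugation by $U(N)$. It extends smoothly to $U(N)$ under the Cayley transform $h\mapsto1-2i\Phi$, where $\Phi=(h+i)^{-1}$. This is Quillen's observation [Q]. It also follows from (2.2), because
$$
q(z)=\big(z\Phi^2-(1-i\Phi)^2\big)^{-1},\qquad p(z)=\Phi\,q(z).
$$

Take $\zeta$ diagonal with distinct entries. Its zero set in $U(N)$ is the diagonal torus, whose normal bundle is flat. By the Berline–Vergne localization formula [BGV, Theorem 7.13], $\int\alpha(\zeta)$ is a multiple of the integral of $\alpha(\zeta)$ over this torus. There
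$$
\alpha(\zeta)=-\sum_le^{-h_l^2-\zeta_l}\,dh_l
$$
is a $1$-form, so its integral vanishes for $N\ge2$. By invariance and continuity, $\int\alpha(\zeta)=0$ for all $\zeta$. This completes the induction.

For the last assertion, apply the first to $\tilde D$, take the coefficient of $ds$, and integrate over $[0,1]$. ∎

### 6.3. A divergent family

*Proof of Theorem 1.9.* Choose a smooth function $f:S^1\to\mathbb C$ with $|f|<\frac14$, vanishing only at $b=0$, such that near $0$
$$
f(b)=\exp\big(-(1-i)e^{1/b}\big)\quad(b>0),\qquad f(b)=e^{1/b}\quad(b<0).
$$
Let $X=\mathbb R^2/(2\pi\mathbb Z)^2$, with the flat metric and the periodic spin structure. Twist by the trivial line bundle with connection
$$
d+i(\operatorname{Re}f\,dx_1+\operatorname{Im}f\,dx_2).
$$
The eigenvalues are $\pm|k+f(b)|$ for $k\in\mathbb Z[i]$. So $D_b$ is invertible exactly when $b\ne0$.

For $c=\frac12$, the bundle $F$ consists of the constant spinors and has the trivial connection. Up to a constant of modulus one, $A_+$ is $f$ or $\bar f$. The heat form of $A$ is, up to sign, the pullback by $z=uf$ of $\pi^{-1}e^{-|z|^2}$ times the area form of $\mathbb C$. In polar coordinates, we find
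$$
\tilde\eta_t(A)=\pm\frac1{2\pi}\big(1-e^{-t^2|f|^2}\big)\,d\arg f.\tag{6.2}
$$
By Lemma 2.2, $\tilde\eta_t(D)-\tilde\eta_t(A)$ converges in $L^1$.

For small $b>0$, put $w=e^{1/b}$. Then $\arg f=w$ and $|f|=e^{-w}$. For fixed $w_0$,
$$
\int_{w_0}^\infty\big(1-\exp(-t^2e^{-2w})\big)\,dw=\log t+O(1).
$$
The rest of the circle contributes $O(1)$, which proves the asymptotic formula.

For small $b>0$, the form $\tilde\eta(D)$ equals $\pm(2\pi)^{-1}b^{-2}e^{1/b}\,db$ plus an integrable form. Test it against rescaled nonnegative bump functions supported in $[\epsilon,2\epsilon]$. The values grow faster than every power of $\epsilon^{-1}$, whereas each $C^k$ norm of the test functions grows polynomially. So no current extends $\tilde\eta(D)$.

For the odd case, take $\Sigma D$ over $\mathbb T^2$. It is invertible except at one point, and (2.4) gives both conclusions. ∎

In these examples, $\int_B\tilde\eta_t(D)$ is continuous in $t$ and unbounded. So the truncated forms do not converge even modulo exact forms and $\operatorname{ch}K^*(B)$. Formula (6.2) also shows that the finite volume condition of [HL] can fail for a smooth bundle map, contrary to the claim in [MP].
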